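\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,parskip}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\phi}{\varphi}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Ops}{\mathcal{O}}
\newcommand{\Wh}{\mathcal{O}_{\mathsf{wh}}}
\newcommand{\pr}{\mathsf{pr}}
\newcommand{\ad}{{\sim}}
\newcommand{\dia}[1]{\langle #1 \rangle}

\title{The deterministic fragment of Propositional Dynamic Logic\\
is not finitely generated}
\author{Claude}
\date{Autonomous unpublished manuscript}

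\begin{document}
\maketitle

\begin{abstract}
Ten Cate and Kapp\'e proved that no finite set of operations generates the
deterministic programs of Kleene algebra with tests (KAT). They conjectured that
this carries over to Kleene algebra with domain (KAD) and to Propositional Dynamic
Logic (PDL), where tests may contain programs. We prove the conjecture for both.
For each finite set of deterministic PDL operations we give a KAD test, with two
atomic programs and one proposition letter, that these operations cannot express,
even on finite models.

Two atomic programs are necessary, and the obstacle is different from the one in KAT.
Over partial functions, composition, if-then-else, while and antidomain express every
deterministic KAT program, and every deterministic PDL program with one atomic program.
\end{abstract}

\section{Introduction}

The programs of Propositional Dynamic Logic (PDL)~\cite{FL79} are regular expressions
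over atomic programs and tests. A program is \emph{deterministic} if it denotes a
partial function whenever its atomic programs do. For example, the loop
$(p?;a)^*;\lnot p?$ is deterministic and $a\cup b$ is not. Tests may contain
programs, so there are also deterministic programs such as
$(\dia{(a\cup b)^*}p)?$, which inspects the future without moving.

Each deterministic program can be used as a control structure by substituting other
programs into it. One may then ask whether finitely many such structures generate
all the others. If tests are Boolean combinations of proposition letters, we are in
Kleene algebra with tests (KAT), and ten Cate and Kapp\'e showed that the answer is
no~\cite{CK25}. In Section~7.2 of their paper they conjecture that their results
extend to Kleene algebra with domain (KAD)~\cite{DMS06} and to PDL.

Here we prove that the deterministic fragments of KAD and PDL are not finitely
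generated (Theorem~\ref{t:main}). The counterexamples for KAT are of no use for this.
Once a while program can test whether a subprogram will terminate, it can express
all of them (Theorem~\ref{t:while}). What cannot be generated are the tests
themselves, and this happens exactly when there are at least two atomic programs.

Earlier results are reviewed in Section~\ref{s:related} and notation is fixed in
Section~\ref{s:basics}. Section~\ref{s:overview} presents the counterexample and the
plan of the proof. Section~\ref{s:words} leaves PDL for a moment to prove a pumping
lemma for automata with few edges, which we apply in Section~\ref{s:model} to obtain
the main theorem. Section~\ref{s:while} contains the positive results, and
Section~\ref{s:method} says how the work was done.

\section{Related Work}\label{s:related}

B\"ohm and Jacopini~\cite{BJ66} turned flowcharts into while programs using auxiliary
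variables. Without such variables this is impossible~\cite{AM71,KT08}. The theorem
of~\cite{CK25} extends the impossibility to every finite set of deterministic KAT
operations. Kapp\'e~\cite{Kap25} then raised the possibility that operations from
outside KAT, such as domain, could express all deterministic automata.
Theorem~\ref{t:while} confirms this when atomic programs are partial functions.

For tests that contain programs, the closest earlier result is by Halpern and
Reif~\cite{HR83}. They showed that PDL loses expressive power when only composition,
if-then-else and while are allowed. This is the instance of our theorem for that
particular set of operations.

Bogaerts, ten Cate, McLean and Van den Bussche~\cite{BCMV24} showed that the
function-preserving fragment of Tarski's relation algebra is not finitely generated,
while its forward part is. Their counterexample uses converse and intersection,
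neither of which PDL has. Rabinovich and Maoz~\cite{RM01} proved that the temporal
logic CTL$^*$ has no finite basis of modalities.

Inexpressibility proofs for PDL by long chains of states go back to Berman and
Paterson~\cite{BP81}. We use the form of this argument in~\cite{Gat26}, where extra
routes into a chain make states far from its end agree up to a given depth. There
the programs are test-free and the routes are nondeterministic edges. Our models
have no such edges, so we find the routes by pumping inside the programs.

\section{Basics}\label{s:basics}

\begin{definition}
Formulas and programs of PDL are given by
\[
\phi ::= \bot \mid p \mid \lnot\phi \mid \phi\land\phi \mid \dia{\alpha}\phi
\qquad\qquad
\alpha ::= a \mid \phi? \mid \alpha\cup\alpha \mid \alpha;\alpha \mid \alpha^*
\]
where $p$ is a proposition letter and $a$ an atomic program. We put $\top:=\lnot\bot$.
The \emph{antidomain} of $\alpha$ is $\ad\alpha := (\lnot\dia{\alpha}\top)?$.

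A \emph{model} consists of a set of states, a relation $R_a$ for each $a$ and a set
$V(p)$ for each $p$. The relation $R_{\phi?}$ is the identity on the states satisfying
$\phi$, and $\cup$, $;$ and $^*$ are union, composition and reflexive transitive
closure. Writing $R_\alpha(x)$ for the set of $R_\alpha$-successors of $x$, the formula
$\dia{\alpha}\phi$ holds at $x$ iff $\phi$ holds at some state in $R_\alpha(x)$.
\end{definition}

The set $R_\alpha(x)$ depends only on the submodel generated by $x$, and bisimilar
states satisfy the same formulas; see~\cite{BRV01}. Every KAD term can be read as a PDL
program, with the domain of $\alpha$ read as $(\dia{\alpha}\top)?$; see~\cite{Sed23}.

\begin{definition}
A model is \emph{functional} if every $R_a$ is a partial function. A program $\alpha$
is \emph{deterministic} if $R_\alpha$ is a partial function in every functional model.
Two programs are \emph{equivalent} if they denote the same relation in every
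functional model.
\end{definition}

\begin{definition}
An \emph{operation} is a deterministic program $O(f_1,\dots,f_k)$ without proposition
letters, whose atomic programs $f_1,\dots,f_k$ we regard as variables. For a set $\Ops$
of operations, the \emph{$\Ops$-terms} are defined inductively. Atomic programs and
tests $p?$ are $\Ops$-terms. If $O\in\Ops$ and $t_1,\dots,t_k$ are $\Ops$-terms, then
so is the substitution instance $O(t_1,\dots,t_k)$.

A class of programs is \emph{finitely generated} if there is a finite $\Ops$ such that
each program in the class is equivalent to an $\Ops$-term.
\end{definition}

\begin{remark}
The operations in~\cite{CK25} also have test parameters. To cover these, replace each
test parameter by $\dia{f}\top$ for a new variable $f$ and pass the test as an argument.
Boolean combinations of tests, and tests $(\dia{t}\top)?$ for terms $t$, become
available by adding $\ad f$ and $f;g$ to $\Ops$.

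Asking for equivalence in all models, instead of the functional ones, would make
generation harder. Our negative results therefore hold for that notion too.
\end{remark}

An \emph{automaton} $\A$ is a finite directed multigraph with labelled edges, one
initial vertex and a set of final vertices. Suppose the labels are programs. A
\emph{computation} from a state $x_0$ is a sequence $(q_0,x_0),\dots,(q_k,x_k)$ such that
$q_0$ is initial and, for each $i<k$, some edge from $q_i$ to $q_{i+1}$ has a label
$\gamma$ with $x_{i+1}\in R_\gamma(x_i)$. It is \emph{accepting} if $q_k$ is final. We let
$R_\A(x_0)$ be the set of last states $x_k$ of accepting computations. By Kleene's theorem
we can treat $\A$ as a program. Conversely, each program is given by an automaton
labelled with its outermost atomic programs and tests.

The next definition bounds the size of each control structure in a program, while
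allowing any amount of nesting.

\begin{definition}\label{d:bounded}
Fix $n\geq 3$. The programs of \emph{level} $0$ are the atomic programs and the tests
$p?$. The programs of level $d+1$ are those of level $d$ and, for each automaton $\A$
with at most $n$ vertices, at most $n$ edges and labels of level $d$,
\begin{itemize}
\item the program $\ad\A$, and
\item the program $\A$ itself, provided that it is deterministic.
\end{itemize}
A program is \emph{$n$-bounded} if it has some level.
\end{definition}

\section{Counterexample and Overview}\label{s:overview}

We write $ba^i$ for $b;a;\dots;a$ with $i$ copies of $a$, and define
\[
\kappa_m := (b\cup ba\cup ba^2\cup\dots\cup ba^m)^*
\qquad\qquad
\tau_m := (\dia{\kappa_m}p)?
\]
Being a test, $\tau_m$ is deterministic. It is also a KAD term, namely the domain of
$\kappa_m;p?$. Given a finite set $\Ops$ of operations, the argument has these steps.
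\begin{enumerate}
\item[(1)] We find $n$ such that all $\Ops$-terms are $n$-bounded, up to equivalence
  (Lemma~\ref{l:bounded}), and we put $m:=n^2 2^n+1$.
\item[(2)] We assume that $\tau_m$ is equivalent to a program of some level $D$.
\item[(3)] We define a word $U$, matching $\kappa_m$, such that any automaton with few
  edges that reads $U$ also reads a variant of $U$ containing $a^{m+1}$
  (Lemma~\ref{l:inflate}).
\item[(4)] We define a model on $\{a,b\}^*$ in which $\tau_m$ succeeds at the state
  $a^{m+1}$ and fails at the state $\varepsilon$ (Lemma~\ref{l:separate}).
\item[(5)] Using (3), we show that no program of level $D$ is defined at just one of
  these two states (Lemma~\ref{l:key}). This refutes (2).
\end{enumerate}
Note that $m$ depends only on $\Ops$, whereas $U$ and the model also depend on $D$.
Step (1) can be done right away.

\begin{lemma}\label{l:bounded}
For each finite set $\Ops$ of operations there is an $n\geq 3$ such that every
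$\Ops$-term is equivalent to an $n$-bounded program.
\end{lemma}
\begin{proof}
Fix an automaton for each $O\in\Ops$, and one for $\beta;\psi?$ whenever
$\dia{\beta}\psi$ occurs in a member of $\Ops$. Let $n\geq3$ bound their numbers of
vertices and edges. It suffices to show that $O(\bar s)$ is equivalent to an $n$-bounded
program when $O\in\Ops$ and $\bar s=s_1,\dots,s_k$ are $n$-bounded.

We first show this for $\psi(\bar s)?$, by induction on the formulas $\psi$ occurring
in $O$.
\begin{itemize}
\item For $\bot$, take an automaton without final vertices.
\item For $\lnot\psi$, take $\ad\A$, where $\A$ is a single edge labelled $\psi(\bar s)?$.
\item For a conjunction, take a path of two edges labelled by the two tests.
\item For $\dia{\beta}\psi$, take the automaton for $\beta;\psi?$. After substituting
  $\bar s$, its labels are among $\bar s$ or are covered by the induction hypothesis.
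  Now apply $\ad$ twice.
\end{itemize}
Finally, substitute $\bar s$ into the automaton for $O$. Its labels are equivalent to
$n$-bounded programs, and it is deterministic because $O$ and $\bar s$ are.
\end{proof}

\section{Automata with Few Edges and Long Labels}\label{s:words}

Throughout this section and the next, fix $n\geq3$ and $D\geq1$, and put
\[
m := n^2 2^n+1, \qquad \lambda := n^D, \qquad
U := b\,(ba)^{\lambda+1}(ba^2)^{\lambda+1}\cdots(ba^m)^{\lambda+1}.
\]

\begin{definition}
A \emph{small automaton} has at most $n$ vertices and at most $n$ edges, and its labels
are words over $\{a,b\}$ of length at most $\lambda$, possibly empty. The
\emph{subdivision} $\hat\C$ of a small automaton $\C$ arises by replacing each edge whose
label has two or more letters by a chain of edges with one letter each.

An \emph{inflation} of $U$ is a word obtained by inserting at most $m(m+1)$ letters $a$
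into one block of consecutive $a$'s of $U$, so that this block becomes longer than $m$.
\end{definition}

The subdivision has at most $n\lambda$ vertices. A path in $\hat\C$ between two vertices
of $\C$ is the same as a path in $\C$.

Since $\lambda$ can be much larger than $m$, a small automaton can check locally that
blocks of $a$'s are short. The next lemma says that it cannot do so while allowing all
the block lengths $1,\dots,m$ to be repeated.

\begin{lemma}\label{l:inflate}
Let $\C$ be small. If $\hat\C$ has a path from $r$ to $r'$ with label $U$, then it has
two paths from $r$ to $r'$ whose labels are inflations of $U$ of different lengths.
\end{lemma}
\begin{proof}
Cut the path at the vertices of $\C$. This splits it into \emph{passes} through edges of
$\C$, of which only the first and the last can be incomplete.

Fix $i\in\{1,\dots,m\}$. The factor $(ba^i)^{\lambda+1}$ of $U$ contains $\lambda+1$
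letters $b$, and a pass reads at most $\lambda$ letters. So we can choose two
consecutive ones among these $b$'s that are read in different passes, through edges
$\eta$ and $\eta'$, say. The passes strictly between these two are complete and read only
$a$'s. Thus $i$ is the sum of
\begin{itemize}
\item the number of $a$'s after the last $b$ in the label of $\eta$,
\item the lengths of the labels of the passes in between, and
\item the number of $a$'s before the first $b$ in the label of $\eta'$.
\end{itemize}
Call $i$ \emph{plain} if the passes in between use no edge with a nonempty label twice.
A plain $i$ is determined by $\eta$, $\eta'$ and the set of edges used in between. Hence
at most $n^2 2^n<m$ values are plain.

Take an $i$ that is not plain. Between the two chosen $b$'s, the path contains a cycle
with label $a^j$, where $1\leq j\leq i\leq m$. Going around this cycle $m$ or $m+1$
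additional times gives the two required paths.
\end{proof}

We also need a word that can be repeated freely. Put
\[
e := \big(2^{(n\lambda)^2}\big)!\,, \qquad B := U^e, \qquad \ell := |B|.
\]
As $e\geq n\lambda$ and $|U|\geq 2\sum_{i=1}^m(i+1)=m(m+3)$, we have
\begin{equation}\label{e:size}
\lambda\leq n\lambda\leq\ell \qquad\text{and}\qquad m(m+1)\leq\ell .
\end{equation}

\begin{lemma}\label{l:repeat}
Let $\C$ be small. If $\hat\C$ has a path from $r$ to $r'$ with label $B$, then it has
one with label $B^j$ for every $j\geq1$.
\end{lemma}
\begin{proof}
Let $\rho$ relate two vertices of $\hat\C$ if a path with label $U$ leads from the first
to the second. The monoid of relations on these vertices has at most
$2^{(n\lambda)^2}$ elements. In a monoid with at most $N$ elements, every $N!$-th power
is idempotent. So $(\rho^e)^j=\rho^e$ for all $j\geq1$.
\end{proof}

\section{Countermodel and Proofs}\label{s:model}

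Let $\Pi:=B^{3D+1}$. This word starts with $b$, matches $\kappa_m$ and does not contain
$a^{m+1}$.

\begin{definition}\label{d:model}
A word is \emph{armed} if it has $a^{m+1}$ as a factor. The \emph{progress} of a word
$x$ is
\[
\pr(x) := \max\{\,|z| \;:\; x=x_0z,\ x_0 \text{ is armed and } z
\text{ is a prefix of } \Pi\,\},
\]
with $\pr(x):=0$ if $x$ is not armed. The model $\M$ has the states $\{a,b\}^*$, with
\[
R_a(x):=\{xa\},\qquad R_b(x):=\{xb\},\qquad V(p):=\{x : \pr(x)=|\Pi|\}.
\]
All other atomic programs and proposition letters are empty.
\end{definition}

So $p$ lies at the end of a long chain spelling $\Pi$, and this chain can be entered
from every state by first reading $a^{m+1}$.

\begin{lemma}\label{l:separate}
The states $\varepsilon$ and $a^{m+1}$ both have progress $0$. The formula
$\dia{\kappa_m}p$ is false at the first and true at the second.
\end{lemma}
\begin{proof}
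The claim about progress is immediate. No word matching $\kappa_m$ is armed, so $p$ fails
wherever $\kappa_m$ leads from $\varepsilon$. From $a^{m+1}$ the program $\kappa_m$ leads
to $a^{m+1}\Pi$, where $p$ holds.
\end{proof}

\begin{lemma}\label{l:progress}
For all words $x$, $x'$ and $y$ the following hold.
\begin{enumerate}
\item[(i)] $\pr(xy)\leq\pr(x)+|y|$.
\item[(ii)] If $x$ and $x'$ are armed and $\pr(x)=\pr(x')$, then $\pr(xy)=\pr(x'y)$.
  Hence $xy\mapsto x'y$ is an isomorphism between the submodels generated by $x$ and $x'$.
\item[(iii)] If $U'$ is an inflation of $U$ and $z$ is a prefix of $\Pi$, then
  $\pr(xU'z)=|z|$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i) and (ii), let $xy=x_0z$ with $x_0$ armed and $z$ a prefix of $\Pi$. If
$|z|>|y|$, then $z=z_1y$ and $x=x_0z_1$, so $|z_1|\leq\pr(x)$. This gives (i).

In (ii), the words $x$ and $x'$ both consist of an armed word followed by the prefix of
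$\Pi$ of length $\pr(x)$. If $|z|>|y|$, then $z_1$ is a suffix of that prefix, so $x'y$
is also an armed word followed by $z$. If $|z|\leq|y|$, the same is true because $x'$ is
armed. Thus $\pr(x'y)\geq\pr(xy)$, and equality follows by symmetry.

For (iii), the word $xU'$ is armed, so $\pr(xU'z)\geq|z|$. If the progress were larger,
some nonempty suffix $z_1$ of $xU'$ would be a prefix of $\Pi$. As $z_1$ starts with $b$
and does not contain $a^{m+1}$, it starts after the inflated block. So $z_1$ is a proper
suffix of $U$, and therefore also a prefix of $U$. This is impossible, because $U$ ends
with $a$, starts with $bb$ and contains no other occurrence of $bb$.
\end{proof}

The next lemma moves a path that makes substantial progress to any other starting state
of low progress.

\begin{lemma}\label{l:reroute}
Let $\C$ be small, let $c\geq0$ be an integer and let $\pr(x)\leq c\ell$. Suppose that
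$\C$ has a path from $q$ to $q'$ with label $y$, where
\[ (c+2)\ell<\pr(xy)\leq(c+3)\ell. \]
Then $\C$ has two paths from $q$ to $q'$, with labels $y_1$ and $y_2$ of different
lengths, such that for $i\in\{1,2\}$ and all $x'$ with $\pr(x')\leq c\ell$:
\begin{enumerate}
\item[(a)] $\pr(x'y')\leq(c+3)\ell$ for every prefix $y'$ of $y_i$, and
\item[(b)] $x'y_i$ is armed and $\pr(x'y_i)=\pr(xy)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $z$ be the prefix of $\Pi$ of length $\pr(xy)$. It is a suffix of $xy$ and has the
form $B^{c+2}z'$. By Lemma~\ref{l:progress}(i) we have $|y|\geq|z|-c\ell$, so
$y=y_0BBz'$ for some $y_0$. Cut the path accordingly into four pieces in $\hat\C$, and
replace them by paths with the same endpoints as follows.
\[
\begin{array}{llll}
\text{piece} & \text{old label} & \text{new label} & \text{obtained by}\\ \hline
1 & y_0 & y_0' \text{ with } |y_0'|<n\lambda & \text{removing cycles}\\
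2 & B & U^{e-1}U_i & \text{Lemma~\ref{l:inflate}, applied to the last } U\\
3 & B & B^{c+2} & \text{Lemma~\ref{l:repeat}}\\
4 & z' & z' & \text{no change}
\end{array}
\]
Here $U_1$ and $U_2$ are inflations of different lengths. The two new paths connect
vertices of $\C$, so they are paths in $\C$. Their labels are
$y_i=y_0'U^{e-1}U_i\,z$.

By~\eqref{e:size} we have $|y_0'U^{e-1}U_i|\leq n\lambda+\ell+m(m+1)\leq3\ell$. So
Lemma~\ref{l:progress}(i) gives (a) for the prefixes of this part.
Lemma~\ref{l:progress}(iii) gives (a) for the longer prefixes, and it also gives (b).
\end{proof}

We can now show that, far from the end of the chain, a program of bounded level behaves
like a fixed word. A \emph{value} is a word over $\{a,b\}$ or the symbol $\mathsf{fail}$.
A program $s$ \emph{has value $u$ at $x$} if $R_s(x)=\{xu\}$, and it has value
$\mathsf{fail}$ at $x$ if $R_s(x)=\varnothing$.

\begin{lemma}\label{l:key}
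Let $d\leq D$ and let $s$ be an $n$-bounded program of level $d$. Then $s$ has one and
the same value at all states $x$ of $\M$ with $\pr(x)\leq3(D-d)\ell$. This value is
$\mathsf{fail}$ or a word of length at most $n^d$.
\end{lemma}
\begin{proof}
We use induction on $d$. At level $0$, the programs $a$ and $b$ have the values $a$ and
$b$. All others have value $\mathsf{fail}$; for $p?$ this is because $3D\ell<|\Pi|$.

Assume the claim for some $d<D$, and put $c:=3(D-d-1)$. Call a state \emph{low} if its
progress is at most $(c+3)\ell$, and \emph{very low} if it is at most $c\ell$. The
induction hypothesis covers the low states, and we must prove the claim for level $d+1$
at the very low ones. For programs that already have level $d$ there is nothing to do.

Let $\A$ be an automaton as in Definition~\ref{d:bounded}. Replace each label by its value
at the low states, and delete the edges with value $\mathsf{fail}$. The result is a small
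automaton $\C$ whose labels have length at most $n^d$. By the induction hypothesis:
\begin{enumerate}
\item[($*$)] If $x$ is low, the steps of $\A$ from $(q,x)$ are exactly the steps to
$(q',xu)$, where $\C$ has an edge from $q$ to $q'$ with label $u$.
\end{enumerate}
There are three cases.
\begin{itemize}
\item \emph{$\C$ has a path from its initial vertex to a final vertex.}
Choose one with fewer than $n$ edges. Its label $u$ has length at most
$n^{d+1}\leq\lambda\leq\ell$. If $x$ is very low, then $xu'$ is low for every prefix $u'$
of $u$, by Lemma~\ref{l:progress}(i). So $xu\in R_\A(x)$ by ($*$). Thus $\ad\A$ has value
$\mathsf{fail}$ at all very low states. If $\A$ is deterministic, it has value $u$ at all
of them.

\item \emph{$\C$ has no such path, but $\A$ has an accepting computation
$(q_0,x_0),\dots,(q_k,x_k)$ with $x_0$ very low.}
By ($*$), not all $x_i$ are low. So there is a least $j$ with $\pr(x_j)>(c+2)\ell$, and
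$j\geq1$. By ($*$), the first $j$ steps follow a path in $\C$ from $q_0$ to $q_j$ with some
label $y$, and $x_j=x_0y$. The last of these steps reads at most $\lambda\leq\ell$ letters,
so $\pr(x_j)\leq(c+3)\ell$.

Let $y_1$ and $y_2$ be given by Lemma~\ref{l:reroute}, and let $x'$ be any very low state.
By (a) and ($*$), there are computations from $(q_0,x')$ to $(q_j,x'y_i)$ for $i=1,2$.
The state $x_j$ is armed, because its progress is positive. By (b) and
Lemma~\ref{l:progress}(ii), the states $x'y_i$ and $x_j$ therefore generate isomorphic
submodels, and we can copy the rest of the given computation. Writing $x_k=x_ju$, we get
\[ x'y_1u\in R_\A(x') \qquad\text{and}\qquad x'y_2u\in R_\A(x'). \]
Thus $\ad\A$ has value $\mathsf{fail}$ at all very low states. The two displayed states
have different lengths, so $\A$ is not deterministic and needs no value.

\item \emph{Neither of the above.}
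Then at all very low states $\A$ has value $\mathsf{fail}$ and $\ad\A$ has value
$\varepsilon$. \qedhere
\end{itemize}
\end{proof}

\begin{theorem}\label{t:main}
For every finite set $\Ops$ of operations there is an $m$ such that no $\Ops$-term
denotes the same relation as $\tau_m$ in all finite functional models. In particular,
neither the deterministic programs of PDL nor those of KAD are finitely generated.
\end{theorem}
\begin{proof}
Take $n$ from Lemma~\ref{l:bounded} and let $m:=n^22^n+1$. Suppose that an $\Ops$-term $t$
agrees with $\tau_m$ in all finite functional models. Then $t$ is equivalent to an
$n$-bounded program of some level $D\geq1$. Let $\M$ be the model for these $n$ and $D$.

The set $V(p)=\{a,b\}^*a^{m+1}\{a,b\}^*\Pi$ is a regular language. A complete deterministic
finite automaton for it is a finite functional model, and each state $x$ of $\M$ is
bisimilar to the state reached by reading $x$. Hence $\dia{t}\top$ and $\dia{\kappa_m}p$
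agree at all states of $\M$.

By Lemma~\ref{l:key} with $d=D$, the formula $\dia{t}\top$ has the same truth value at all
states of progress $0$. By Lemma~\ref{l:separate}, the formula $\dia{\kappa_m}p$ does not.
This is a contradiction.
\end{proof}

If we allow more atomic programs in the counterexample, then the operations need not be
definable in PDL, and there may be infinitely many of them. Following~\cite{BCMV24}, a
\emph{forward operation} of arity $k$ assigns a partial function on $W$ to each structure
$(W,f_1,\dots,f_k)$ of partial functions. It must commute with isomorphisms, and its result
at $x$ must be the one computed in the substructure generated by $x$. Examples are all
operations in our earlier sense, and intersection. As in~\cite{HR83}, we count the states
that can influence a term.

\begin{proposition}\label{p:arity}
Let $k\geq1$. No term built from atomic programs, tests of proposition letters and forward
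operations of arity at most $k$ is equivalent to $(\dia{(a_0\cup\dots\cup a_k)^*}p)?$.
\end{proposition}
\begin{proof}
Let $A=\{a_0,\dots,a_k\}$. Call $L\subseteq A^*$ \emph{thin} if its number of words of
length $N$ is at most $k^N$ times a fixed polynomial in $N$. Finite languages are thin, and
thin languages are closed under union and concatenation. The star of a set of at most $k$
words is thin, since it has at most $(N+1)k^N$ words of length $N$. The language $A^*$ is
not thin.

For $X\subseteq A^*$ consider the model on $A^*$ in which each $a_i$ appends itself,
$V(p)=X$ and everything else is empty. We claim that each term $t$ has a value $u_t$ and a
thin language $I_t$ such that, for all $X$ and $x$ with $xI_t\cap X=\varnothing$, the term
$t$ has value $u_t$ at $x$. For the basic terms we can take $I_t=\{\varepsilon\}$.

For $t=O(t_1,\dots,t_j)$, let $G$ be the star of the set of those $u_{t_i}$ that are words,
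and put $I_t:=G\,(I_{t_1}\cup\dots\cup I_{t_j})$. If $xI_t\cap X=\varnothing$, then each
$t_i$ has value $u_{t_i}$ throughout $xG$. So the substructure generated by $x$ under
$t_1,\dots,t_j$ is isomorphic, via $xu\mapsto u$, to a structure on $G$ that depends on
neither $x$ nor $X$. The result of $O$ at $\varepsilon$ in that structure gives $u_t$.

Finally, choose $w\notin I_t$. Then $t$ has the same value at $\varepsilon$ for
$X=\varnothing$ and for $X=\{w\}$, whereas the given test does not.
\end{proof}

\section{While Programs with Antidomain}\label{s:while}

We now show that Theorem~\ref{t:main} needs both the nested tests and the second atomic
program. Let $\Wh$ consist of the operations $\top?$, $\;f;g$, $\;\ad f$ and
\[
f\sqcup g := f\cup(\ad f;g) \qquad\qquad f^{\uparrow} := f^*;\ad f .
\]
The last two are known as preferential union and maximum iterate~\cite{JS11}. They are the
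programs ``if $\dia{f}\top$ then $f$ else $g$'' and ``while $\dia{f}\top$ do $f$''.

The following lemma is the usual state elimination for automata. Each choice that it
introduces is resolved by looking ahead, an idea familiar from
transducers~\cite{EM65}.

\begin{lemma}\label{l:eliminate}
Let $\A$ be an automaton with deterministic labels and a single final vertex, which has no
outgoing edges. Suppose that in every functional model the labels of distinct edges leaving
the same vertex have disjoint domains. Then $\A$ is equivalent to a program built from its
labels with the operations in $\Wh$.
\end{lemma}
\begin{proof}
Add a new initial vertex with an edge $\top?$ to the old one. Merge parallel edges using
$\sqcup$, which equals $\cup$ on disjoint domains. Let $\gamma_{qq'}$ be the label from $q$
to $q'$, or $\ad(\top?)$ if there is no such edge.

A vertex $r$ that is neither initial nor final can be removed by replacing each
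$\gamma_{qq'}$ with $q,q'\neq r$ by
$\gamma_{qq'}\cup(\gamma_{qr};\gamma_{rr}^*;\gamma_{rq'})$. The program $\gamma_{rq'}$ is
defined only where $\gamma_{rr}$ is not, and $\gamma_{qq'}$ only where $\gamma_{qr}$ is not.
So the new label is equivalent to
\[ \gamma_{qq'}\sqcup(\gamma_{qr};\gamma_{rr}^{\uparrow};\gamma_{rq'}), \]
which is deterministic.

The new labels leaving $q$ again have disjoint domains. Indeed, at any state at most one
old label $\gamma_{qq'}$ is defined. If $q'\neq r$, only the new label from $q$ to $q'$ is
defined there. If $q'=r$, then $\gamma_{qr};\gamma_{rr}^{\uparrow}$ leads to at most one
state, and there at most one label leaving $r$ is defined.

Repeat this until only the initial and the final vertex remain, and take the label between
them.
\end{proof}

\begin{theorem}\label{t:while}
Let $\alpha$ be a deterministic PDL program.
\begin{enumerate}
\item[(1)] $\alpha$ is equivalent to a program built with $\Wh$ from atomic programs and
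  arbitrary PDL tests.
\item[(2)] If all tests in $\alpha$ are Boolean combinations of proposition letters, then
  $\alpha$ is equivalent to an $\Wh$-term.
\item[(3)] If only one atomic program occurs in $\alpha$, including its tests, then
  $\alpha$ is equivalent to an $\Wh$-term.
\end{enumerate}
\end{theorem}
\begin{proof}
We start with an arbitrary program $\alpha$. A \emph{type} is a truth assignment to the
formulas in its outermost tests; for (2) we use its proposition letters instead. We identify
a type with the corresponding conjunction.

The subset construction (cf.~\cite{Koz03}) gives a finite set $S$, an element $s_0\in S$, a
transition function $\delta$ and a set $F$ of pairs $(s,\sigma)$, with the following property.
Given a path $x_0\xrightarrow{a_1}\cdots\xrightarrow{a_k}x_k$ in a functional model, let
$\sigma_i$ be the type of $x_i$ and let $s_{i+1}:=\delta(s_i,\sigma_i,a_{i+1})$. Call the
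path \emph{accepted} if $(s_k,\sigma_k)\in F$. Then $R_\alpha(x_0)$ is the set of endpoints
of the accepted paths from $x_0$.

If $\alpha$ is deterministic, at most one accepted path starts at any state. Otherwise
$\alpha$ would have two results in the unravelling of the model, which is functional too.

Consider the following procedure, started with $s=s_0$. At a state of type $\sigma$, it stops
if $(s,\sigma)\in F$. Otherwise it \emph{selects} at most one atomic program $a$, executes it
and continues with $\delta(s,\sigma,a)$. It fails if nothing is selected or $a$ cannot be
executed. If the selection is made by mutually exclusive tests $\psi$, the procedure is an
automaton with labels $\sigma?$ and $(\sigma\land\psi)?;a$, and Lemma~\ref{l:eliminate}
applies to it. The procedure stops only at the end of an accepted path. So for deterministic
$\alpha$ it remains to select in such a way that the accepted path is followed whenever it
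exists. Fix an order on the atomic programs of $\alpha$.
\begin{enumerate}
\item[(1)] By Kleene's theorem, each $s\in S$ has a program $\alpha_s$ describing the paths
accepted from $s$. Select the first $a$ for which
$\dia{a}\dia{\alpha_{\delta(s,\sigma,a)}}\top$ holds. Since the accepted path is unique, this
is its next step.

\item[(2)] Call $s$ \emph{live} if some sequence of types and atomic programs is accepted from
$s$. Select the first $a$ for which $\delta(s,\sigma,a)$ is live. Suppose the procedure has
followed the accepted path up to $x_i$ with $i<k$. Then $a_{i+1}$ is a candidate, so some $a$
is selected.

Suppose $a\neq a_{i+1}$. Take a copy of the accepted path with distinct states, and attach at
$x_i$ a new branch that starts with $a$ and witnesses liveness. All types on it can be realised,
as they are just valuations. In this functional model $\alpha$ has two results, a contradiction.

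The selection depends only on $s$ and $\sigma$. So all tests used are Boolean, and these are
equivalent to $\Wh$-terms.

\item[(3)] Always select the only atomic program $a$. Whether or not $\alpha$ is deterministic,
the procedure stops at the end of the shortest accepted path. So it has the same domain as
$\alpha$.

It follows by induction on $\phi$ that every test $\phi?$ whose only atomic program is $a$ is
equivalent to an $\Wh$-term. Boolean connectives are handled by $\ad$ and composition. The test
$(\dia{\beta}\psi)?$ is equivalent to $\ad\ad\pi$, where $\pi$ is the procedure for
$\beta;\psi?$, whose tests are covered by the induction hypothesis. Applying this to the tests
in the procedure for $\alpha$ finishes the proof. \qedhere
\end{enumerate}
\end{proof}

Part (2) shows that the counterexamples of~\cite{CK25} all become expressible. Part (1) shows
that the conjecture would fail, over functional models, if all PDL tests were supplied for free.
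Part (3) and Theorem~\ref{t:main} together give the exact boundary.

\begin{corollary}
Fix a nonempty set $A$ of atomic programs and a nonempty set of proposition letters. The
deterministic PDL programs over this vocabulary are finitely generated iff $|A|=1$.
\end{corollary}

\section{Methodology}\label{s:method}

The proofs were found and written up by a large language model. They have not been formalised
in a proof assistant. The only outside results they use are Kleene's theorem, the subset
construction and the invariance of PDL under bisimulation and generated submodels.

\begin{thebibliography}{BCMV24}

\bibitem[AM71]{AM71}
E.~Ashcroft and Z.~Manna.
The translation of `go to' programs to `while' programs.
\emph{Proceedings of IFIP Congress 1971}, 250--255.

\bibitem[BCMV24]{BCMV24}
B.~Bogaerts, B.~ten Cate, B.~McLean and J.~Van den Bussche.
Preservation theorems for Tarski's relation algebra.
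\emph{Logical Methods in Computer Science} 20(3), 2024.

\bibitem[BJ66]{BJ66}
C.~B\"ohm and G.~Jacopini.
Flow diagrams, Turing machines and languages with only two formation rules.
\emph{Communications of the ACM} 9(5):366--371, 1966.

\bibitem[BP81]{BP81}
F.~Berman and M.~Paterson.
Propositional dynamic logic is weaker without tests.
\emph{Theoretical Computer Science} 16(3):321--328, 1981.

\bibitem[BRV01]{BRV01}
P.~Blackburn, M.~de Rijke and Y.~Venema.
\emph{Modal Logic}. Cambridge University Press, 2001.

\bibitem[CK25]{CK25}
B.~ten Cate and T.~Kapp\'e.
Algebras for deterministic computation are inherently incomplete.
\emph{Proceedings of the ACM on Programming Languages} 9(POPL), Article 25, 2025.
arXiv:2411.14284.

\bibitem[DMS06]{DMS06}
J.~Desharnais, B.~M\"oller and G.~Struth.
Kleene algebra with domain.
\emph{ACM Transactions on Computational Logic} 7(4):798--833, 2006.

\bibitem[EM65]{EM65}
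C.~C.~Elgot and J.~E.~Mezei.
On relations defined by generalized finite automata.
\emph{IBM Journal of Research and Development} 9(1):47--68, 1965.

\bibitem[FL79]{FL79}
M.~J.~Fischer and R.~E.~Ladner.
Propositional dynamic logic of regular programs.
\emph{Journal of Computer and System Sciences} 18(2):194--211, 1979.

\bibitem[Gat26]{Gat26}
M.~Gattinger.
Propositional Dynamic Logic without tests does not have Craig Interpolation.
arXiv:2611.16759, 2026.

\bibitem[HR83]{HR83}
J.~Y.~Halpern and J.~H.~Reif.
The propositional dynamic logic of deterministic, well-structured programs.
\emph{Theoretical Computer Science} 27(1--2):127--165, 1983.

\bibitem[JS11]{JS11}
M.~Jackson and T.~Stokes.
Modal restriction semigroups: towards an algebra of functions.
\emph{International Journal of Algebra and Computation} 21(7):1053--1095, 2011.

\bibitem[Kap25]{Kap25}
T.~Kapp\'e.
On propositional program equivalence (extended abstract).
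arXiv:2507.07480, 2025.

\bibitem[Koz03]{Koz03}
D.~Kozen.
Automata on guarded strings and applications.
\emph{Matem\'atica Contempor\^anea} 24:117--139, 2003.

\bibitem[KT08]{KT08}
D.~Kozen and W.-L.~D.~Tseng.
The B\"ohm--Jacopini theorem is false, propositionally.
\emph{Mathematics of Program Construction}, LNCS 5133, 177--192, 2008.

\bibitem[RM01]{RM01}
A.~Rabinovich and S.~Maoz.
An infinite hierarchy of temporal logics over branching time.
\emph{Information and Computation} 171(2):306--332, 2001.

\bibitem[Sed23]{Sed23}
I.~Sedl\'ar.
Kleene algebra with dynamic tests: completeness and complexity.
arXiv:2311.06937, 2023.

\end{thebibliography}

\end{document}
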